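\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\KK{{\mathbb K}}
\def\LL{{\mathbb L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Complete invariants of the second fundamental form]{Complete invariants of the second fundamental form in arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that, in every dimension, codimension and signature, the second fundamental form of a non-degenerate submanifold at a point is determined up to isometries by $d$ ratios of covariants and the signature of one covariant quadratic form, and we compute the least possible $d$. The proof rests on a real version of Gram's theorem, valid for every representation of a reductive group. We then give explicit complete invariants for spacelike and timelike surfaces in all pseudo-euclidean spaces, and conclude with a congruence criterion for analytic submanifolds.
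\end{abstract}
\maketitle

\section*{Introduction}
Let $V$ and $W$ be real vector spaces of dimensions $m,n\geq1$, with non-degenerate scalar products of arbitrary signatures. Let $M$ be a submanifold of $V\oplus W$ whose tangent spaces are isometric to $V$. At a point $p$ of $M$ we have
$$V\oplus W=T_pM\oplus N_pM,$$
and a choice of orthonormal frames turns the second fundamental form into a quadratic map $q:V\rightarrow W$. To find the second order invariants of $M$ is thus to classify these maps modulo the isometries of $V$ and $W$.

For spacelike surfaces in $\R^{3,1}$, Bayard and S\'anchez-Bringas \cite{BS1} considered the analogs $|\vec H|^2,K,K_N,\Delta$ of the four invariants of a surface in $\R^4$ \cite{Little,BS2}. They showed that these determine the class of $q$ up to finitely many possibilities, except in one degenerate case, where a further, non-polynomial invariant is needed. Similar classifications followed for timelike surfaces in $\R^{3,1}$ \cite{BS3}, lorentzian surfaces in $\R^{2,2}$ \cite{BPS} and surfaces in $\R^5$ \cite{BMS}; see also \cite{Sen,UV}. They all proceed by reduction to normal forms in small dimension.

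In the first section we treat all $V$ and $W$. We show that the class of $q$ is determined, with no finite ambiguity left, by the signature of a single covariant quadratic form together with
\begin{equation}\label{def d}
d=\rho N-\frac{\rho(\rho-1)}2-\frac{m(m-1)}2,\qquad N=\frac{m(m+1)}2,\quad\rho=\min(n,N),
\end{equation}
real numbers, each of which is a ratio of two proportional covariants. We also show that $d$ is optimal (Theorem \ref{main}). Thus the non-polynomial invariants never outnumber the polynomial invariants which they replace. The main step is a general result on representations of real reductive groups: every invariant semialgebraic function with integer values is, up to a constant factor, the signature of a covariant quadratic form (Theorem \ref{real Gram}). In particular, signatures separate all real orbits, closed or not.

Theorem \ref{main} asserts the existence of the covariants and does not give formulas for them. In the second section we give explicit complete invariants for $m=2$, in every codimension and signature (Theorem \ref{surfaces}). In the last section we determine when polynomial invariants are sufficient, and we apply the results to the congruence of submanifolds.

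\section{Quadratic maps between pseudo-euclidean spaces}
We identify the space $Q(V,W)$ of quadratic maps from $V$ to $W$ with $\mathrm{Hom}(S^2V,W)$. For each of $V$ and $W$ we choose one of the groups $O$, $SO$, $SO_0$ (the identity component). The product of the two chosen groups acts on $Q(V,W)$ by composition, and its orbits are called \emph{classes}.

The group $SO_0$ need not be algebraic, but it is the image of the group of real points of the algebraic group $Spin$. In all cases the classes are therefore the orbits of $G(\R)$, where $G$ is a product of two algebraic groups of type $O$, $SO$ or $Spin$.

In Sections \ref{sec forms}--\ref{sec invariants}, $G$ is more generally any reductive linear algebraic group over $\R$, not necessarily connected, and $U$ is any $G$-module over $\R$. Modules are algebraic and finite-dimensional unless otherwise stated.

\subsection{Covariant forms}\label{sec forms}
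\begin{definition}
A \emph{covariant} is a $G$-equivariant real polynomial map from $U$ to a real $G$-module $T$. A \emph{covariant form} is a covariant $C$ with values in a module $S^2T^*$ of symmetric bilinear forms. Its \emph{signature} $\sig C(u)$ is the number of positive squares minus the number of negative squares of the possibly degenerate form $C(u)$.
\end{definition}
For $G=O(V)\times O(W)$, the tensor-valued covariants of $q$ are obtained from $q$ and the two metrics by tensor products, permutations of indices, contractions and linear combinations \cite{Weyl}. For $SO$ the volume forms are also used, and for $Spin$ spinor indices are allowed.

The function $\sig C$ is $G(\R)$-invariant. It is additive for orthogonal sums and multiplicative for tensor products. If $A,B$ are covariants with values in $T$, their symmetric product $A\cdot B$ is a covariant form on $T^*$. We will often use that
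\begin{equation}\label{rank one}
\sig (A\cdot B)(u)=\mathrm{sign}(a)\quad\mbox{ if }A(u)=aB(u)\mbox{ and }B(u)\neq0.
\end{equation}

In order to obtain finiteness statements, we work over an arbitrary real closed field $k\supset\R$. We set $\bar k=k(i)$ and denote conjugation by a bar. The $G(\bar k)$-orbits are called \emph{geometric orbits}. By Tarski's principle, a first-order statement with parameters in a real closed field holds in that field if and only if it holds in any given real closed extension. For this and the basic properties of semialgebraic sets we refer to \cite{BCR,vdD}.

If $\R\subset\KK\subset k$ is a field, a \emph{$\KK$-covariant} is a $\KK$-linear combination of covariants with the same target $T$. Since taking invariants commutes with field extension, this is the same as an equivariant polynomial map $U\rightarrow T$ defined over $\KK$. Every $G$-module over $k$ embeds in some $k[G]^l=\R[G]^l\otimes k$. It is thus a submodule, and dually a quotient, of a module $T\otimes k$ with $T$ real.

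The following lemma is classical; it goes back to Gram \cite{Gram}.
\begin{lemma}\label{Gram}
Let $Z\subset U$ be a closed $G$-stable subvariety defined over $k$. Then $Z$ is the zero set of a $k$-covariant. Every equivariant $k$-morphism from $Z$ to a real module $T$ is the restriction of a $k$-covariant.
\end{lemma}
\begin{proof}
If $F\subset k[U]$ is a finite-dimensional submodule generating the ideal of $Z$, the evaluation map $U\rightarrow F^*$ vanishes exactly on $Z$. We then embed $F^*$ in a module defined over $\R$. The second claim holds because $(k[U]\otimes T)^G\rightarrow(k[Z]\otimes T)^G$ is onto, by complete reducibility.
\end{proof}

\subsection{The separation of the real orbits}
Let $H$ be a linear algebraic group over $k$. A \emph{cocycle} is an element $z\in H(\bar k)$ with $z\bar z=1$. The cocycles $z$ and $h^{-1}z\bar h$, for $h\in H(\bar k)$, are said to be equivalent, and $z$ is \emph{trivial} if it is equivalent to $1$. If $E$ is an $H$-module over $k$ with an invariant symmetric bilinear form $b$, we set
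$$E_z=\{e\in E\otimes\bar k:\ z\bar e=e\}.$$
This is a $k$-form of $E\otimes\bar k$, on which $b$ induces a $k$-valued form $b_z$. Equivalent cocycles give isometric forms.

\begin{lemma}\label{cocycle}
If $\sig b_z=\sig b$ for all $(E,b)$, then $z$ is trivial.
\end{lemma}
The reduction to involutions of a compact group in the proof below is the standard method of real Galois cohomology, due to Borel and Serre; see \cite[III.4.5]{Serre}.
\begin{proof}
We first suppose that $k=\R$ and that $H$ is reductive. Consider the Lie group $\widehat H=H(\C)\rtimes\{1,\sigma\}$, where $\sigma h\sigma=\bar h$. The element $z\sigma$ is an involution, and $z$ is trivial if and only if $z\sigma$ is conjugate to $\sigma$ in $\widehat H$.

Since $\widehat H$ has finitely many components, $\sigma$ lies in a maximal compact subgroup $\mathcal M$, and every compact subgroup is conjugate to a subgroup of $\mathcal M$ by an element of the identity component \cite[Ch.~XV]{Ho}. Replacing $z$ by an equivalent cocycle, we may assume that $z\sigma\in\mathcal M$. The group $\mathcal M_0=\mathcal M\cap H(\C)$ is maximal compact in $H(\C)$. It is therefore Zariski dense, and its complex representations extend to algebraic representations of $H(\C)$ \cite[Ch.~XVII]{Ho}.

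Assume that $z$ is not trivial. Then $\sigma$ and $z\sigma$ are not conjugate in $\mathcal M$, and some character of $\mathcal M$ takes different values on them. These values are real, so there is a euclidean representation $E_0$ of $\mathcal M$ with $\tr\sigma\neq\tr z\sigma$. The group $H(\C)$ acts on $E_0\otimes\C$, and preserves the bilinear extension $b$ of the scalar product. The antilinear involution $\tau(e\otimes\lambda)=\sigma e\otimes\bar\lambda$ satisfies $\tau\bar h\tau=h$ for $h\in\mathcal M_0$, and hence for all $h\in H(\C)$. Its fixed space $E$ is thus a real $H$-module. We have $E=E_0^+\oplus iE_0^-$, where $E_0^\pm$ are the eigenspaces of $\sigma$, and so $\sig b=\tr\sigma$ on $E$. The space $E_z$ is the fixed space of $z\tau$, and in the same way $\sig b_z=\tr z\sigma$. This contradicts the hypothesis.

We next suppose that $k$ is arbitrary and that $H$ is reductive. Write $H$ as a subgroup of $GL_l$ given by at most $D$ equations of degree at most $D$. For fixed $l$ and $D$, the pairs $(H,z)$ of this kind form a semialgebraic family, because $H$ is reductive if and only if it acts completely reducibly on $\bar k^l$. We identify two pairs if they differ by a conjugation in $GL_l(k)$ followed by an equivalence of cocycles. This is a semialgebraic equivalence relation.

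Over $\R$ this relation has countably many classes. Indeed, $H$ is determined up to isomorphism by $(\mathcal M,\mathcal M_0,\sigma)$, and the class of $z$ by the conjugacy class of an involution of $\mathcal M$. There are countably many compact Lie groups, each with finitely many open subgroups and finitely many classes of involutions, and each $H$ has countably many representations. Now a semialgebraic equivalence relation has a semialgebraic set of representatives \cite[Ch.~6]{vdD}, and a countable semialgebraic set is finite. By Tarski's principle, the same finitely many real pairs represent all the pairs over $k$. We may thus assume that $H$ is defined over $\R$ and that $z\in H(\C)$, and the first case applies.

Finally let $H$ be arbitrary, with unipotent radical $R$. The image of $z$ in $H/R$ is trivial by the preceding case, so we may assume that $z\in R(\bar k)$. Then $z=h^{-1}\bar h$ with $h=\exp(-\frac12\log z)$.
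\end{proof}

\begin{lemma}\label{separation k}
Let $u,v\in U(k)$ lie in the same geometric orbit, but in distinct $G(k)$-orbits. There is a $k$-covariant form $C$ such that $\sig C(u)\neq\sig C(v)$.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer of $u$ and $\mathcal O\simeq G/H$ its geometric orbit. Write $v=gu$ with $g\in G(\bar k)$. Then $z=g^{-1}\bar g$ is a cocycle of $H$. It is not trivial, since $z=h^{-1}\bar h$ would give $gh^{-1}\in G(k)$. By Lemma \ref{cocycle} there is a pair $(E,b)$ with $\sig b_z\neq\sig b$.

We pass from $H$-modules to $G$-modules as in \cite{BHM}. The sections of the vector bundle $G\times^HE\rightarrow\mathcal O$ are the $k$-morphisms $s:G\rightarrow E$ such that $s(xh)=h^{-1}s(x)$ for $h\in H$. They form a locally finite $G$-module, and they generate the bundle because $\mathcal O$ is quasi-affine. We choose a finite-dimensional submodule $T$ of sections such that $s\mapsto s(1)$ maps $T$ onto $E$. For $s,t\in T$, the function $b(s,t)$ is regular on $\mathcal O$.

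Let $J\subset k[\overline{\mathcal O}]$ be the ideal of $\overline{\mathcal O}\setminus\mathcal O$. For large $l$ we have $J^l\,b(s,t)\subset k[\overline{\mathcal O}]$ for all $s,t\in T$. Choose a finite-dimensional submodule $F\subset J^l$ containing a function which does not vanish at $u$, and replace $T$ by the span of the products $fs$ with $f\in F$, $s\in T$. The evaluation at $1$ is still onto, and all the functions $b(s,t)$ now extend to $\overline{\mathcal O}$. They define an equivariant morphism $C:\overline{\mathcal O}\rightarrow S^2T^*$ with
$$C(xu)(s,t)=b(s(x),t(x)).$$

Clearly $\sig C(u)=\sig b$. For $s\in T$ we have $\overline{s(g)}=s(gz)=z^{-1}s(g)$, that is, $s(g)\in E_z$. The map $T\rightarrow E_z$, $s\mapsto s(g)$, is onto, since by $G$-stability of $T$ it is onto after extension to $\bar k$. Hence $\sig C(v)=\sig b_z$. We finally write $T$ as a quotient of a module defined over $\R$ and pull back $C$, which does not change the signatures. Lemma \ref{Gram} then extends $C$ to $U$.
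\end{proof}

We now remove the coefficients in $k$.
\begin{lemma}\label{descent}
In Lemma \ref{separation k}, the form $C$ may be chosen with real coefficients.
\end{lemma}
\begin{proof}
Let $\KK$ be the set of all $a\in k$ such that $A(u)=aB(u)$ for some real covariants $A,B$ with $B(u)\neq0$. Using tensor products, we see that $\KK$ is a field containing $\R$, and that finitely many elements of $\KK$ may be written with the same $B$. This field does not change when $u$ is moved by $G(k)$. Let $k_0$ be its algebraic closure in $k$; it is real closed.

We first show that $\mathcal O$ is defined over $\KK$. By Lemma \ref{Gram}, $\overline{\mathcal O}$ is the zero set of some $P=\sum c_jP_j$, with $c_j\in k$ and $P_j$ real. Number the $P_j$ so that $P_1(u),\ldots,P_r(u)$ is a basis of the span of all the $P_j(u)$. For $j>r$ write $P_j(u)=\sum_{l\leq r}a_{jl}P_l(u)$. Cramer's rule, with $B=P_1\wedge\cdots\wedge P_r$, shows that $a_{jl}\in\KK$. The $\KK$-covariants $P_j-\sum_l a_{jl}P_l$ vanish at $u$, and hence on $\overline{\mathcal O}$. Since $P(u)=0$, $P$ is a linear combination of them, so they define $\overline{\mathcal O}$. Moreover $\mathcal O$ is the subset of $\overline{\mathcal O}$ where the infinitesimal action has rank $\dim\mathcal O$. This proves the claim.

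Over $\R$, the $G(\R)$-orbits are open in the set of real points of a geometric orbit. Their number is thus at most the number of components of this set, which is uniformly bounded because these sets form a semialgebraic family. By Tarski's principle the same bound holds over $k_0$. By Tarski's principle again, representatives of the finitely many $G(k_0)$-orbits in $\mathcal O(k_0)$ also represent the $G(k)$-orbits in $\mathcal O(k)$. We may therefore assume that $u,v\in U(k_0)$. Lemma \ref{separation k}, applied over $k_0$, gives a form $C$ separating $u$ and $v$ whose coefficients lie in a finite extension $\LL\subset k_0$ of $\KK$.

To descend to $\KK$ we use the trace transfer of quadratic forms \cite{Sch}. Let $\tau_0,\ldots,\tau_e$ be the $\KK$-embeddings of $\LL$ in $k_0$, where $\tau_0$ is the inclusion. They induce distinct orderings of $\LL$, by Thom's lemma applied to the minimal polynomial of a primitive element. For $j\geq1$ we may thus choose $\lambda_j\in\LL$ with $\lambda_j>0>\tau_j(\lambda_j)$. We replace $C$ by its tensor product with the $e$ binary forms $x^2+\lambda_jy^2$. This multiplies $\sig C$ by $2^e$, and the conjugate forms $\tau_jC$, $j\geq1$, now have signature zero on $U(k_0)$. Write $C=\sum c_lC_l$ with $c_l\in\LL$ and $C_l$ real, and set
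$$C'=\sum C_l\otimes t_l,\qquad t_l(x,y)=\mathrm{Tr}_{\LL/\KK}(c_lxy)\quad(x,y\in\LL).$$
After the choice of a $\KK$-basis of $\LL$, this is a $\KK$-covariant form. The algebra $\LL\otimes_\KK k_0$ is the product of $e+1$ copies of $k_0$ and of copies of $k_0(i)$. For $w\in U(k_0)$, the form $C'(w)$ is accordingly the orthogonal sum of the forms $(\tau_jC)(w)$ and of traces of $k_0(i)$-bilinear forms. These traces have signature zero, since multiplication by $i$ changes their sign. Thus $\sig C'=\sig C$ on $U(k_0)$.

Finally write $C'=\sum a_lC'_l$ with $a_l\in\KK$ and $C'_l$ real. Choose real covariants $A_l,B$ with $A_l(u)=a_lB(u)$ and $B(u)\neq0$. By equivariance the same relations hold at $v$. At $u$ and at $v$, the real covariant form $\sum(A_l\cdot B)\otimes C'_l$ equals $(B\cdot B)\otimes C'$. By (\ref{rank one}) it has the same signature as $C'$ at these two points.
\end{proof}

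\begin{proposition}\label{finite separation}
There are finitely many covariant forms $C_1,\ldots,C_l$ with the following property: two points of $U(\R)$ in the same $G(\C)$-orbit lie in the same $G(\R)$-orbit if and only if each $C_j$ has the same signature at both points.
\end{proposition}
\begin{proof}
Consider the following first-order conditions on $(u,v)$: the two points lie in the same geometric orbit; they are not conjugate over the ground field; and $\sig C(u)=\sig C(v)$, with one such condition for each real covariant form $C$. If the proposition were false, every finite set of these conditions would have a real solution. By the compactness theorem of first-order logic, they would have a common solution in a real closed field $k\supset\R$. This contradicts Lemma \ref{descent}.
\end{proof}

\subsection{Invariants on the set of orbits}\label{sec invariants}
From now on $k=\R$. We use Rosenlicht's theorem: a complex $G$-variety has a dense open $G$-stable subset on which finitely many invariant regular functions separate the orbits \cite{Ros,PV}.

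\begin{lemma}\label{strata}
There are closed $G$-stable subvarieties $U=Z_1\supset\cdots\supset Z_{\ell+1}=\emptyset$, defined over $\R$, such that the strata $X_j=Z_j\setminus Z_{j+1}$ have the following properties.

\noindent 1- There is a regular map $\pi_j$ from $X_j$ to an affine space, defined over $\R$, whose non-empty fibres are the geometric orbits in $X_j$.

\noindent 2- Given finitely many invariant regular functions $\varphi_i$ on $X_j$, defined over $\R$, there are covariants $A_i$ and $B$ such that $B$ vanishes exactly on $Z_{j+1}$ and $A_i=\varphi_iB$ on $X_j$.
\end{lemma}
\begin{proof}
Given $Z_j$, let $X_j$ be the intersection of the open set of Rosenlicht's theorem with its complex conjugate. Each separating function reads $f_1+if_2$ on $X_j$, with $f_1,f_2$ invariant and defined over $\R$, and we take these as the components of $\pi_j$. The process stops since $\dim Z_{j+1}<\dim Z_j$.

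Let $J\subset\R[U]$ be the ideal of $Z_{j+1}$. For large $l$ and all $f\in J^l$, the functions $f\varphi_i$ are restrictions of polynomials to $X_j$. Let $F$ be a finite-dimensional submodule generating $J^l$, and let $B:U\rightarrow F^*$ be the evaluation map. Since $X_j$ is dense in $Z_j$, each $\varphi_iB$ extends to an equivariant morphism on $Z_j$, and then to a covariant $A_i$ by Lemma \ref{Gram}.
\end{proof}

\begin{theorem}\label{real Gram}
Let $f:U(\R)\rightarrow\Z$ be a $G(\R)$-invariant semialgebraic function. There are a covariant form $C$ and an integer $e\geq1$ such that $\sig C=ef$. In particular, two points of $U(\R)$ lie in the same $G(\R)$-orbit if and only if every covariant form has the same signature at both.
\end{theorem}
\begin{proof}
The functions $\frac1e\sig C$ form a $\mathbb Q$-algebra $\mathcal S$, by means of orthogonal sums, tensor products and changes of sign. The sets whose characteristic function belongs to $\mathcal S$ thus form a boolean algebra $\mathcal B$. A function in $\mathcal S$ takes finitely many values, so its level sets belong to $\mathcal B$ by Lagrange interpolation. Since $f$ takes finitely many values, it suffices to show that every invariant semialgebraic set $S$ belongs to $\mathcal B$.

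By Lemma \ref{strata} and (\ref{rank one}), $\mathcal B$ contains the sets $Z_j(\R)$, hence the sets $X_j(\R)$, and hence the sets $\{u\in X_j(\R):\ p(\pi_j(u))>0\}$ for all real polynomials $p$. It therefore contains $X_j(\R)\cap\pi_j^{-1}(S')$ for every semialgebraic set $S'$.

Divide each $X_j(\R)$ into finitely many pieces $P\in\mathcal B$, according to the signatures of the forms of Proposition \ref{finite separation}. Two points of $P$ with the same image under $\pi_j$ lie in the same $G(\R)$-orbit. Thus
$$S\cap P=P\cap\pi_j^{-1}\big(\pi_j(S\cap P)\big).$$
Since $\pi_j(S\cap P)$ is semialgebraic, we get $S\cap P\in\mathcal B$, and so $S\in\mathcal B$. The last claim follows because orbits are semialgebraic.
\end{proof}

\begin{remark}
Over $\C$, the description of invariant conditions by the vanishing of covariants is Gram's theorem. The stratification of Lemma \ref{strata} is standard; an explicit one for tuples of matrices under similarity is given in \cite{BF}. For real reductive groups, the theory of minimal vectors \cite{RS} describes the closed orbits. Without a group action, the use of signatures to separate semialgebraic sets is a classical idea; see \cite{Mahe} and \cite[Ch.~15]{BCR}.
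\end{remark}

\subsection{The number of parameters}
We return to quadratic maps. We associate to $q\in Q(V,W)$ its kernel in $S^2V$ and its \emph{Gram form}
$$\Gamma_q(s,t)=\langle q(s),q(t)\rangle,\qquad s,t\in S^2V.$$
\begin{lemma}\label{Witt}
Over $\R$ or $\C$, two quadratic maps lie in the same $O(W)$-orbit if and only if they have the same kernel and the same Gram form.
\end{lemma}
\begin{proof}
Under these conditions $q(s)\mapsto q'(s)$ is a well-defined bijective isometry between two subspaces of $W$. It extends to $W$ by Witt's theorem. The converse is clear.
\end{proof}

In the rest of this subsection all the spaces and groups are complexified. If an algebraic group with Lie algebra $\mathfrak g$ acts on a variety $X$, we denote by $X^{(e)}$ the union of the orbits of dimension $e$. The number of parameters, or modality \cite{PV}, is $\mu(X)=\max_e(\dim X^{(e)}-e)$. Projecting on $X$, we see that
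\begin{equation}\label{incidence}
\mu(X)=\dim\{(\xi,x)\in\mathfrak g\times X:\ \xi\cdot x=0\}-\dim\mathfrak g.
\end{equation}
In particular $\mu$ only depends on the action of $\mathfrak g$. Moreover, if $X\rightarrow Y$ is an equivariant morphism whose fibres have dimension at most $c$, then (\ref{incidence}) gives
\begin{equation}\label{fibres}
\mu(X)\leq\mu(Y)+c.
\end{equation}
In general, special orbits may depend on more parameters than generic orbits. We show that this does not happen in $Q(V,W)$. We first compare fixed points in Grassmannians with fixed points in projective space; see \cite{GL} for estimates of this kind.

\begin{lemma}\label{subspaces}
Let $\xi$ be an endomorphism of $E=\C^N$ whose eigenspaces have dimension at most $\delta$. For $0<r<N$, the $\xi$-stable subspaces form a subset of codimension at least $N-\delta$ of the Grassmannian $\Gr(r,E)$.
\end{lemma}
\begin{proof}
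We claim that, for $0\leq r\leq N$, the dimension of this subset is at most the maximum of $\sum a_ib_i$ over the finite sequences of non-negative integers such that
$$\sum a_i=r,\qquad\sum b_i=N-r,\qquad a_i+b_i\leq\delta.$$
Subtracting an eigenvalue from $\xi$, we may assume that $\delta_1=\dim\ker\xi$ satisfies $1\leq\delta_1\leq\delta$. If $L$ is stable, then $L'=\xi L$ is a stable subspace of $\xi E$, and $L'\subset L\subset\xi^{-1}(L')$. The quotient $\xi^{-1}(L')/L'$ has dimension $\delta_1$. For given $L'$, the space $L$ thus varies in a Grassmannian of dimension $a_1b_1$, where $a_1=r-\dim L'$ and $b_1=\delta_1-a_1$. In $\xi E$, the space $L'$ has dimension $r-a_1$ and codimension $N-r-b_1$. The claim follows by induction on $N$.

Now $r(N-r)-\sum a_ib_i=\sum_{i\neq j}a_ib_j$. If $a_ib_i\neq0$ for some $i$, this number is at least $\sum_{j\neq i}(a_j+b_j)\geq N-\delta$. Otherwise it equals $r(N-r)\geq N-1\geq N-\delta$.
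\end{proof}

\begin{lemma}\label{Grassmann}
For the action of $O(V)$, we have $\mu(S^2V)\leq m$ and
$$\mu(\Gr(r,S^2V))\leq r(N-r)-\frac{m(m-1)}2\qquad(0<r<N).$$
\end{lemma}
\begin{proof}
We identify $S^2V$ with the space of complex symmetric matrices. Two such matrices which are similar are orthogonally similar \cite[Ch.~XI]{Gant}. Hence finitely many orbits have a given characteristic polynomial, and $\mu(S^2V)\leq m$. In $\mathbb P(S^2V)$, the nilpotent matrices form finitely many orbits. On their complement, the characteristic polynomial defines a map to a weighted projective space of dimension $m-1$, with finitely many orbits in each fibre. Thus $\mu(\mathbb P(S^2V))\leq m-1$.

Let $\mathcal I_r$ be the set of pairs $(\xi,L)\in\mathfrak{so}(V)\times\Gr(r,S^2V)$ with $\xi L\subset L$. By (\ref{incidence}),
$$\dim\mathcal I_1\leq m-1+\frac{m(m-1)}2=N-1.$$
Let $\mathfrak g_\delta$ be the constructible set of all $\xi\in\mathfrak{so}(V)$ whose largest eigenspace in $S^2V$ has dimension $\delta$. The fibres of $\mathcal I_1$ over $\mathfrak g_\delta$ have dimension $\delta-1$, so $\dim\mathfrak g_\delta\leq N-\delta$. By Lemma \ref{subspaces}, the fibres of $\mathcal I_r$ over $\mathfrak g_\delta$ have dimension at most $r(N-r)-(N-\delta)$. Hence $\dim\mathcal I_r\leq r(N-r)$, and we conclude by (\ref{incidence}).
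\end{proof}

\begin{proposition}\label{modality}
For the action of $O(V)\times O(W)$, we have $\mu(Q(V,W))\leq d$, where $d$ is given by (\ref{def d}).
\end{proposition}
\begin{proof}
The zero map contributes no parameter. For $1\leq r\leq\rho$, let $Q_r$ be the set of maps of rank $r$. Let $Y_r$ be the variety of pairs $(L,\beta)$, where $L\subset S^2V$ has codimension $r$ and $\beta$ is a symmetric form on $S^2V/L$. By Lemma \ref{Witt}, the non-empty fibres of
$$Q_r\rightarrow Y_r,\qquad q\mapsto(\ker q,\Gamma_q)$$
are the $O(W)$-orbits. Consider the maps $q$ lying over $Y_r^{(e)}$ whose $O(W)$-orbit has dimension $c$. They form a set of dimension at most $c+\dim Y_r^{(e)}$, and their orbits under $O(V)\times O(W)$ have dimension $c+e$. Hence $\mu(Q_r)\leq\mu(Y_r)$.

If $r<N$, we apply (\ref{fibres}) and Lemma \ref{Grassmann} to $(L,\beta)\mapsto L$, and get
$$\mu(Y_r)\leq d_r:=\frac{r(r+1)}2+r(N-r)-\frac{m(m-1)}2.$$
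If $r=N$, we use instead the linear surjection $\beta\mapsto\beta(s_0,\cdot)$ onto $S^2V^*\simeq S^2V$, where $s_0\in S^2V$ is the inverse of the metric. It gives $\mu(Y_N)\leq\frac{N(N+1)}2-N+m=d_N$. Since $d_{r+1}-d_r=N-r$, we have $d_r\leq d_\rho=d$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
Let $V$ and $W$ have dimensions $m,n\geq1$ and arbitrary signatures. Consider the classes of $Q(V,W)$ for any choice of the groups $O$, $SO$, $SO_0$, and let $d$ be given by (\ref{def d}). There are a covariant form $C$ and covariants $B_j,A_{ij}$ $(1\leq i\leq d,\ 1\leq j\leq\ell)$ such that the following hold.

\medskip
\noindent 1- For every $q$, some $B_j(q)$ is not zero. For the first such $j$, there are real numbers $\zeta_1(q),\ldots,\zeta_d(q)$ such that
$$A_{ij}(q)=\zeta_i(q)B_j(q).$$

\noindent 2- Two quadratic maps $q,q'$ belong to the same class if and only if
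$$\zeta_1(q)=\zeta_1(q'),\ \ldots,\ \zeta_d(q)=\zeta_d(q')\quad\mbox{and}\quad\sig C(q)=\sig C(q').$$

\noindent 3- The number $d$ is optimal: fewer than $d$ real semialgebraic invariants never determine the class up to finitely many possibilities.
\end{theorem}
\begin{proof}
1- We apply Lemma \ref{strata} to $U=Q(V,W)$. The Zariski closure $\Sigma_j$ of $\pi_j(X_j)$ is defined over $\R$. Since the fibres of $\pi_j$ are orbits, Proposition \ref{modality} gives $\dim\Sigma_j\leq d$. By Noether normalization, there is a real linear map $\lambda_j$ with values in $\C^d$ whose restriction to $\Sigma_j$ has finite fibres. We set
$$\zeta=(\zeta_1,\ldots,\zeta_d)=\lambda_j\circ\pi_j\quad\mbox{on }X_j.$$
The second part of Lemma \ref{strata} provides $B_j$ and the $A_{ij}$. Since $B_j$ vanishes exactly on $Z_{j+1}$, the first $j$ with $B_j(q)\neq0$ is the index of the stratum containing $q$.

2- For $q\in X_j(\R)$, let $\nu(q)$ be the position of $\pi_j(q)$ in the finite set $\Sigma_j(\R)\cap\lambda_j^{-1}(\zeta(q))$, ordered lexicographically. Then $j$, $\nu(q)$ and $\zeta(q)$ determine the geometric orbit of $q$. With the forms of Proposition \ref{finite separation}, the map
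$$q\mapsto\big(j,\nu(q),\sig C_1(q),\ldots,\sig C_l(q)\big)$$
is invariant and semialgebraic, takes finitely many values, and together with $\zeta$ determines the class of $q$. We number its values by distinct integers, and apply Theorem \ref{real Gram} to the resulting function. This gives $C$. Conversely, $\zeta$ and $\sig C$ are constant on classes.

3- For $q$ in a dense subset of $Q(V,W)$, the space $q(S^2V)$ is non-degenerate of dimension $\rho$, and $q$ is fixed by the isometries of its orthogonal complement. The dimension of the class of $q$ is then at most
$$\frac{m(m-1)}2+\frac{n(n-1)}2-\frac{(n-\rho)(n-\rho-1)}2=nN-d.$$
By semicontinuity this bound holds for every $q$. If the fibres of a semialgebraic map $Q(V,W)\rightarrow\R^{d'}$ are finite unions of classes, we therefore have $nN\leq d'+nN-d$, that is, $d'\geq d$.
\end{proof}

\begin{remark}
We have $d=m$ for hypersurfaces, $d=4$ for surfaces of codimension two, and $d=5$ for surfaces of any higher codimension. For $V=\R^2$, $W=\R^{1,1}$ and the connected groups, the classes are those of \cite{BS1}.
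\end{remark}
\begin{remark}
In general the signature cannot be replaced by further ratios of covariants. Let $V$ be the plane with metric $xy$, let $W=\R$, and consider $q_\pm=xy\pm x^2$. The complex isometry $(x,y)\mapsto(ix,-iy)$ exchanges these maps, so all the ratios agree on them. However, the product of the mean curvature with the traceless part of $q_\pm$ is the covariant form $\pm x^2$, whose signature is $\pm1$.
\end{remark}
\begin{remark}
Because of the compactness argument in Proposition \ref{finite separation}, the proof gives no bound for the degrees of the covariants.
\end{remark}

\section{The invariants of a surface}
In this section $m=2$, and $W$ is arbitrary. We give an explicit, though not minimal, complete list of invariants for the group $SO_0(V)\times O(W)$. Each of its orbits is a union of at most four orbits of $SO_0(V)\times SO_0(W)$, which are permuted by reflections of $W$.

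Changing the sign of the metric of $V$ if it is negative definite, we write this metric as $xy$. The linear forms $x,y$ are complex conjugate in the \emph{spacelike} case, and real in the \emph{timelike} case. We extend the metric of $W$ bilinearly to $W\otimes\C$, and write
$$q=x^2P_1+xyP_0+y^2P_{-1}.$$
Here $P_0=\vec H$ is the mean curvature vector, and $P_{-1}=\overline{P_1}$ in the spacelike case. The group $SO_0(V)$ acts by $P_j\mapsto t^jP_j$ with $t\in\Lambda$, where $\Lambda$ is the unit circle in the spacelike case and $\R_{>0}$ in the timelike case.

The entries of $\Gamma_q$ are the two invariants
$$I_1=\langle P_0,P_0\rangle,\qquad I_2=\langle P_1,P_{-1}\rangle$$
and the four numbers $\gamma_{\pm1}=\langle P_0,P_{\pm1}\rangle$, $\gamma_{\pm2}=\langle P_{\pm1},P_{\pm1}\rangle$. These transform by $\gamma_j\mapsto t^j\gamma_j$, and give the polynomial invariants
$$I_3=\gamma_1\gamma_{-1},\qquad I_4=\gamma_2\gamma_{-2},\qquad J_+=\gamma_2\gamma_{-1}^2,\qquad J_-=\gamma_{-2}\gamma_1^2,$$
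which satisfy $J_+J_-=I_3^2I_4$. We say that $\Gamma_q$ is \emph{one-sided} if, for some $\varepsilon=\pm1$, we have $\gamma_{-\varepsilon}=\gamma_{-2\varepsilon}=0$ and $(\gamma_\varepsilon,\gamma_{2\varepsilon})\neq0$. This only occurs in the timelike case.

Let $r$ be the rank of $q$ and $r_0\leq r$ the rank of $\Gamma_q$. We call $q$ \emph{exceptional} if $r_0<r<3$. If $q$ is not exceptional, its kernel is zero or is the radical of $\Gamma_q$. If $q$ is exceptional, its kernel is encoded by a non-zero triple $c=(c_{-1},c_0,c_1)$, defined up to a factor by
$$P_j=c_jw\ \ (w\in W)\quad\mbox{if }r=1,\qquad c_{-1}P_1+c_0P_0+c_1P_{-1}=0\quad\mbox{if }r=2.$$
We take $c$ real in the timelike case, and such that $c_{-j}=\overline{c_j}$ in the spacelike case. It is then defined up to a real factor, and transforms by $c_j\mapsto t^jc_j$.

\begin{definition}\label{def zeta}
We define an invariant $\zeta$ as follows, a quotient with zero denominator being $\infty$.

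\noindent a- If $q$ is exceptional and $r_0=0$, then $\zeta=c_0^2/(c_1c_{-1})$.

\noindent b- If $r=2$ and $r_0=1$, then $\zeta=\gamma_2c_0^2/c_1^2$ if $\gamma_2\neq0$, and $\zeta=\gamma_{-2}c_0^2/c_{-1}^2$ otherwise.

\noindent c- If $q$ is not exceptional and $\Gamma_q$ is one-sided, then $\zeta=\gamma_\varepsilon^2/\gamma_{2\varepsilon}$.

\noindent In all the other cases $\zeta=0$. In the timelike case, the \emph{signs} of $q$ are the signs, in $\{-1,0,1\}$, of the four numbers $\gamma_j$ and, if $q$ is exceptional, of all the products $c_ic_j$.
\end{definition}

\begin{theorem}\label{surfaces}
Let $m=2$, and let $W$ have any dimension and signature.

\noindent 1- In the spacelike case, two quadratic maps lie in the same orbit of $SO_0(V)\times O(W)$ if and only if they have the same invariants $I_1,\ldots,I_4,J_\pm$, the same ranks $r,r_0$ and the same $\zeta$.

\noindent 2- In the timelike case, the same holds once the signs are added to this list.
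\end{theorem}
\begin{proof}
All these quantities are invariant. Suppose that they agree for $q$ and $q'$.

We first reduce to the case $\Gamma_q=\Gamma_{q'}$. The numbers $\gamma_j$ and $\gamma'_j$ vanish simultaneously. This follows from the signs in the timelike case, and from $I_3=|\gamma_1|^2$, $I_4=|\gamma_2|^2$ in the spacelike case. Set $t_j=\gamma'_j/\gamma_j$ when $\gamma_j\neq0$. The invariants $I_3,I_4,J_\pm$ give the relations
$$t_1t_{-1}=1,\qquad t_2t_{-2}=1,\qquad t_2t_{-1}^2=1,\qquad t_{-2}t_1^2=1,$$
whenever their terms are defined. We also have $t_{2\varepsilon}=t_\varepsilon^2$ whenever both sides are defined. Indeed, if $\Gamma_q$ is not one-sided, this follows from the relations above. If it is one-sided and $q$ is not exceptional, it follows from the equality of $\zeta$. If $q$ is exceptional, it follows from $\gamma_\varepsilon^2=I_1\gamma_{2\varepsilon}$, which holds because $r_0\leq1$.

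Hence $t_j=t^j$ for some $t\in\C^*$, where we take $t=1$ if no $t_j$ is defined. In the spacelike case $|t_j|=1$, so $t\in\Lambda$. In the timelike case $t_j>0$, and we replace $t$ by $|t|$. Acting by $t$, we may assume that $\Gamma_q=\Gamma_{q'}$.

If $q$ is not exceptional, the kernels now coincide, and Lemma \ref{Witt} applies. If $q$ is exceptional, by the same lemma it remains to find $t\in\Lambda$ which fixes $\Gamma_q$ and sends $c$ to a multiple of $c'$.

Suppose that $r_0=0$, so that every $t$ fixes $\Gamma_q$. In the spacelike case we may arrange that $c_0,c_1,c_0',c_1'\geq0$, and $\zeta$ then determines $[c_0:c_1]$. In the timelike case the signs allow us to assume that $c_j$ and $c'_j$ have the same sign for each $j$. We have to solve $|c'_j|=\lambda t^j|c_j|$ with $\lambda,t>0$. This is possible if some $c_j$ vanishes, and otherwise the only condition is the equality of $c_0^2/(c_1c_{-1})$ for the two maps.

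Suppose finally that $r=2$ and $r_0=1$. Write $\langle P_i,P_j\rangle=\varphi_i\varphi_j$ with $\varphi_j\in\C$. Both $c$ and $c'$ satisfy
\begin{equation}\label{relation c}
\varphi_1c_{-1}+\varphi_0c_0+\varphi_{-1}c_1=0.
\end{equation}
If $\varphi_1=\varphi_{-1}=0$, then $c_0=c'_0=0$ and every $t$ fixes $\Gamma_q$, so the preceding argument applies. Otherwise we may assume by symmetry that $\varphi_1\neq0$. By (\ref{relation c}), $c$ is determined by $(c_0,c_1)$, and the equality of $\zeta$ gives $[c'_0:c'_1]=[c_0:\pm c_1]$. Thus $c'$ is a multiple of $c$, unless $c_0c_1\neq0$ and the minus sign holds. In the timelike case this is excluded by the sign of $c_0c_1$. In the spacelike case we normalize $c_0=c'_0=1$, so that $c'_{\pm1}=-c_{\pm1}$. Adding the relations (\ref{relation c}) for $c$ and $c'$, we get $\varphi_0=0$. Then $t=-1$ fixes $\Gamma_q$ and sends $c$ to $c'$.
\end{proof}

\begin{remark}
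For spacelike surfaces in $\R^{3,1}$, the only exceptional case is $(r,r_0)=(1,0)$. If $c_1\neq0$, our $\zeta$ is then four times the square of the new invariant of \cite{BS1}. For spacelike surfaces, the cases $(2,1)$ and $(2,0)$ first appear in $\R^{4,1}$ and in $\R^{4,2}$ respectively.
\end{remark}
\begin{remark}
Let $(u_1,u_2)$ be an orthonormal basis of $\R^{1,1}$ with $u_2$ timelike, and consider on $\R^2$
$$q=(x_1^2+x_2^2)(\alpha u_1+\beta u_2)+a(x_1^2-x_2^2)u_1+2bx_1x_2u_2.$$
With $x=x_1+ix_2$ we find $J_+=\frac1{16}(a^2+b^2)(a\alpha-ib\beta)^2$. Changing $\beta$ into $-\beta$ preserves $|\vec H|^2,K,K_N,\Delta$, but changes $J_+$ if $ab\alpha\beta\neq0$. In the first case of the classification theorem of \cite{BS1} (arXiv version), the finite ambiguity must therefore include a reflection of the tangent plane, in addition to the reflections of the normal plane.
\end{remark}

\section{Invariants and congruence of submanifolds}
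Evaluated on the second fundamental form, the invariants of Theorem \ref{main} become functions on a submanifold $M$, endowed with the orientations which correspond to the chosen groups. These functions need not be continuous. We now show that this cannot be avoided, so that the phenomenon found in \cite{BS1} is the rule.

\begin{proposition}
If $m=1$, or $n=1$, or $V$ and $W$ are both definite, then the polynomial invariants determine the class of a quadratic map up to finitely many possibilities. In all the other cases, there are infinitely many classes on which all the continuous invariants agree.
\end{proposition}
\begin{proof}
If $V$ and $W$ are definite, the group is compact, and polynomial invariants separate its orbits. If $m=1$, $q$ is a vector of $W$, and its squared length determines its geometric orbit up to finitely many possibilities. If $n=1$, the same holds for the squares of the coefficients of the characteristic polynomial, as in the proof of Lemma \ref{Grassmann}. Each geometric orbit contains finitely many classes, and the first claim follows.

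Let $m,n\geq2$. If $W$ is indefinite, consider the maps $\varphi w$, where $w\neq0$ is a null vector and $\varphi$ is a non-zero real quadratic form. Boosts of $W$ contract $w$, so the closure of each of these classes contains $0$. Viewing $\varphi$ as an operator, the number $(\tr\varphi)^2/\tr(\varphi^2)$ only depends on the class, and it takes infinitely many values.

If $W$ is definite and $V$ is not, fix a null linear form $x\neq0$ on $V$ and a unit vector $w_0\in W$. Consider the maps $\langle\cdot,\cdot\rangle w_0+x^2w$, where $w$ is a unit vector. Boosts of $V$ contract $x$, so the closure of each of these classes contains $\langle\cdot,\cdot\rangle w_0$. The mean curvature vector is $w_0$ and the traceless part spans $\R w$. Hence $\langle w,w_0\rangle^2$ only depends on the class, and it takes infinitely many values.
\end{proof}

\begin{remark}
For spacelike submanifolds of any dimension, Lemma \ref{Witt} also leads to explicit invariants. If $V$ is euclidean, so is $S^2V$; let $\Pi_q$ be the orthogonal projection on $\ker q$. The orbit of $q$ under $O(V)\times O(W)$ is determined by the $O(V)$-orbit of the pair of $4$-tensors $(\Gamma_q,\Pi_q)$. Since $O(V)$ is compact, it is thus determined by the complete contractions of the tensor products of copies of $\Gamma_q$ and $\Pi_q$ \cite{Weyl}.
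\end{remark}

Theorem \ref{real Gram} applies as well to invariants of higher order. After an isometry of the ambient space, the germ $(M,p)$ is the graph of a map $f:(V,0)\rightarrow(W,0)$ with $df_0=0$. Its Taylor polynomial $j^lf$ belongs to
$$U_l=\bigoplus_{i=2}^lS^iV^*\otimes W,$$
and is well defined up to the action of $O(V)\times O(W)$. The integers $\sig C(j^lf)$, where $l\geq2$ and $C$ is a covariant form on $U_l$, are therefore invariants of $(M,p)$.

\begin{theorem}
Two germs of real analytic submanifolds of $V\oplus W$, with tangent spaces isometric to $V$, are congruent if and only if all these signatures agree.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Suppose that it holds for the graphs of $f$ and $f'$. By Theorem \ref{real Gram}, the real algebraic sets
$$\{g\in O(V)\times O(W):\ g\cdot j^lf=j^lf'\}$$
are non-empty. They decrease with $l$, so they are eventually constant and have a common element $g$. The analytic maps $g\cdot f$ and $f'$ have the same Taylor series, and thus coincide near $0$.
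\end{proof}

\end{document}
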